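\documentclass{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cO}{\mathcal O}

\begin{document}

\title[ELLIPTIC DEDEKIND SUMS IN HIGHER RANK]
{Elliptic Dedekind sums generate the Dedekind symbols of higher rank
with Laurent polynomial reciprocity laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fukuhara proved that elliptic Apostol-Dedekind sums generate the odd Dedekind symbols for $SL_2(\ZZ)$ with Laurent polynomial reciprocity laws. We solve the corresponding problem for $SL_n(\ZZ)$. For $n\ge5$, every odd Dedekind symbol whose reciprocity function is a Laurent polynomial with simple poles is a linear combination of elliptic Dedekind sums, and such symbols are classified by modular forms on $SL_2(\ZZ)$. For $n=3,4$ the only further ones come from products of period polynomials. Poles of higher order add only an elementary family when $n\ge5$, and there are no even symbols when $n\ge6$. We also characterize the reciprocity laws of higher dimensional cotangent sums, and prove that Fay's identity generates all homogeneous identities of degree at least five among Eisenstein series and their derivatives.
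\end{abstract}

\maketitle

\section{Introduction and statement of results}\label{sect1}

A Dedekind symbol in the sense of Fukuhara is a function $D(p,q)$ of two coprime integers, with $p>0$, which depends on $q$ only modulo $p$. Its reciprocity function $R(p,q)=D(p,q)-D(q,-p)$ obeys
\begin{equation}\label{eq:three}
R(p,q)=R(p+q,q)+R(p,p+q),
\end{equation}
and the Euclidean algorithm recovers $D$ from $R$ up to a constant. The Laurent polynomial solutions of \eqref{eq:three} are essentially the period polynomials of modular forms \cite{FU1}. Fukuhara \cite{FU2} showed that the odd ones all come from a single family of finite sums over the torsion points of elliptic curves. Our purpose is to prove such a theorem for $SL_n(\ZZ)$.

In higher rank, Dedekind sums are attached to integral matrices and are collected into generating functions, as in \cite{HWZ,SC}. Let $x,y\in\CC^n$. We call $(x_i,y_i)$ the $i$th \emph{slot}. A matrix $\gamma\in GL_n(\ZZ)$ acts on meromorphic functions by $(\gamma R)(x,y)=R(\gamma^tx,\gamma^{-1}y)$.

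\begin{defn}
A Dedekind symbol of rank $n\ge2$ assigns a meromorphic function $D(A)$ of $(x,y)$ to each integral $n\times n$ matrix $A=(v_1,\dots,v_n)$ with nonzero columns, subject to the following conditions.
\begin{enumerate}
\item $D(A)$ is alternating in the columns, vanishes if $\det A=0$, and is unchanged when a column is multiplied by a nonzero integer.
\item $D(\gamma A)=\gamma D(A)$ for $\gamma\in SL_n(\ZZ)$.
\item $\sum_{i=0}^n(-1)^iD(v_0,\dots,\widehat{v_i},\dots,v_n)=0$.
\end{enumerate}
The value $R=D(I)$ at the identity is its reciprocity function. The symbol is odd if $D(\gamma A)=\det(\gamma)\,\gamma D(A)$ for all $\gamma\in GL_n(\ZZ)$, and even if this holds without the factor $\det(\gamma)$.
\end{defn}

Thus $D$ is an equivariant homomorphism on the Steinberg module $\mathrm{St}$. Every symbol is the sum of an odd and an even one. By Bykovskii's presentation of $\mathrm{St}$ (\cite{BY}, \cite[Theorem B]{CP}), the map $D\mapsto R$ identifies the odd symbols with the solutions of
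\begin{equation}\label{eq:fay}
\begin{split}
R(x_1,y_1;x_2,y_2;\dots)={}&R(x_1+x_2,y_1;x_2,y_2-y_1;\dots)\\
&+R(x_1,y_1-y_2;x_1+x_2,y_2;\dots)
\end{split}
\end{equation}
which are symmetric in the slots and odd in each slot. The even symbols correspond to the solutions which are antisymmetric in the slots and even in each slot. We speak of \emph{odd} and \emph{even solutions}. When $n=2$ and $R$ is independent of $y$, equation \eqref{eq:fay} is \eqref{eq:three}.

A Laurent polynomial $R$ \emph{has simple poles} if $x_1\cdots x_ny_1\cdots y_nR$ is a polynomial. If $R$ is homogeneous of degree $a$ in $x$ and $b$ in $y$, it has \emph{bidegree} $(a,b)$ and \emph{weight} $k=a+b+n$. We use the following notation, where $w\ge2$ is even:
\begin{align*}
M_k,\ S_k&:=\text{modular forms and cusp forms of weight $k$ on $SL_2(\ZZ)$},\\
\cS_n&:=\text{odd solutions which are Laurent polynomials with simple poles},\\
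\cS_n(a,b)&:=\text{the part of $\cS_n$ of bidegree $(a,b)$},\\
N&:=\textstyle\sum_i x_iy_i,\qquad \Delta:=\sum_i\partial^2/\partial x_i\partial y_i,\\
\cH_n(a,b)&:=\{R\in\cS_n(a,b)\mid \Delta R=0\}\quad\text{(the harmonic solutions)},\\
c(x)&:=\tfrac12\coth(x/2)=\textstyle\sum_{j\ge0}B_{2j}x^{2j-1}/(2j)!,\\
\cV_w&:=\text{the polynomials in $\cS_2(w,0)$ (odd period polynomials)},\\
\cW_w&:=\cV_w\oplus\CC g_w,\ \text{where $g_w$ is the part of degree $w$ of $c(x_1)c(x_2)$}.
\end{align*}
We also put $\cV_0=0$. All weights occurring in $\cS_n$ are even.

Let $\Im\tau>0$ and $q=e^{2\pi i\tau}$. Kronecker's function is the meromorphic continuation of
\begin{equation}\label{eq:F}
F_\tau(x,y)=c(x)+c(y)-2\sum_{l,m\ge1}\sinh(lx+my)\,q^{lm}.
\end{equation}
Put $\Phi_\tau(x,y)=\prod_{i=1}^nF_\tau(x_i,y_i)$.

\begin{defn}
The elliptic Dedekind sum of a nonsingular integral matrix $A$ is
$$D_\tau(A):=\frac1{\det A}\sum_{l,m\in\ZZ^n/A\ZZ^n}e^{m\cdot x}\,
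\Phi_\tau\bigl(A^tx,\ A^{-1}(y+2\pi i(l+m\tau))\bigr).$$
We put $D_\tau(A)=0$ for singular $A$. The parts of bidegree $(a,b)$ in the expansions of $D_\tau$ and $\Phi_\tau$ at the origin are denoted by $D_\tau^{a,b}$ and $\Phi_\tau^{a,b}$.
\end{defn}

Sums of this kind were introduced for $n=2$ by Machide \cite{MA}, from whose reciprocity law Fukuhara derived his own. For general $n$ they are, up to normalization, the values of the elliptic cocycle of Charollois \cite{CS,ZH}; see also \cite{BCG,TC}. The following fact is known from those works, and we include a short proof.

\begin{prop}\label{prop:sum}
$D_\tau^{a,b}$ is an odd Dedekind symbol, and its reciprocity function is $\Phi_\tau^{a,b}\in\cS_n(a,b)$.
\end{prop}

Our main result is the converse.

\begin{thm}\label{thm:main}
Let $n\ge5$.
\begin{enumerate}
\item Every odd Dedekind symbol of rank $n$ whose reciprocity function is a Laurent polynomial with simple poles is a finite linear combination of elliptic Dedekind sums $D_\tau^{a,b}$.
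\item If $k=a+b+n\ge4$ and $a,b\ge2-n$, then $\cH_n(a,b)$ is naturally isomorphic to the dual space $M_k^*$, and
$$\cS_n(a,b)=\cH_n(a,b)\oplus N\cS_n(a-1,b-1).$$
\end{enumerate}
\end{thm}

The bound $n\ge5$ is sharp, and we can say exactly what happens below it. For symmetric functions $\varphi$ and $\psi$ of $r$ and $n-r$ slots, let $\varphi*\psi$ be the sum, over all sets $J$ of $r$ slots, of the product of $\varphi$ in the slots of $J$ and $\psi$ in the other slots. Put
\begin{align*}
\Pi_3(a,b)&:=\cV_a(x)*y^b&&(a\ge2\text{ even},\ b\ge1\text{ odd}),\\
\Pi_3(a,b)&:=x^a*\cV_b(y)&&(a\ge1\text{ odd},\ b\ge2\text{ even}),\\
\Pi_4(a,b)&:=\text{the span of }\cW_a(x)*\cW_b(y)&&(a,b\ge2\text{ even}),
\end{align*}
and $\Pi_n(a,b):=0$ in all other cases.

\begin{thm}\label{thm:low}
For $n=3,4$, the space $\cS_n$ is spanned by the functions $\Phi_\tau^{a,b}$ together with the spaces $N^j\Pi_n(a,b)$, $j\ge0$. It is not spanned by the $\Phi_\tau^{a,b}$ alone.
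\end{thm}

Since Fukuhara's sums generate $\cW_w$, the exceptional solutions are also built from elliptic Dedekind sums, of lower rank. In large rank the assumptions on parity and on poles can be removed.

\begin{thm}\label{thm:all}
\begin{enumerate}
\item For $n\ge5$, every Laurent polynomial reciprocity function is the sum of one with simple poles and a linear combination of the functions
$$N^j\sum_{i}x_i^{-r}\prod_{l\ne i}y_l^{-1},\qquad
N^j\sum_{i}y_i^{-r}\prod_{l\ne i}x_l^{-1}\qquad(j\ge0,\ r\ge3\text{ odd}).$$
\item For $n\ge6$, every even Dedekind symbol with Laurent polynomial reciprocity function is zero.
\end{enumerate}
\end{thm}

We do not classify the even symbols of ranks $3$, $4$ and $5$. Those of rank $3$ include the cuspidal cohomology of $SL_3(\ZZ)$.

One may ask whether the variables $y$ are needed. Zagier's higher dimensional cotangent sums \cite{ZA1} satisfy a reciprocity law in one set of variables. Their elliptic analogues due to Egami \cite{EG} require a parity condition, as do the sums of Fukuhara and Yui \cite{FY}. Fukuhara \cite{FU2} removed this condition in two variables. In three or more variables, the next theorem shows that without such a condition only the trigonometric laws remain.

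\begin{thm}\label{thm:cot}
Let $n\ge3$. Let $s(p;q_2,\dots,q_n)$ be defined for $p\ge1$ and integers $q_j$ prime to $p$. Assume that it depends only on the $q_j$ modulo $p$, is symmetric in them, and is odd in each of them. Suppose that
$$\sum_{i=1}^ns(p_i;p_1,\dots,\widehat{p_i},\dots,p_n)=R(p_1,\dots,p_n)+C$$
for all pairwise coprime positive $p_1,\dots,p_n$, where $C$ is a constant and $R$ is a Laurent polynomial, odd in each variable. Then $R$ is a linear combination of homogeneous parts of $\cot x_1\cdots\cot x_n$.
\end{thm}

The proofs proceed by taking residues, which lowers the rank. In rank two we use Zagier's period formula \cite{ZA2}. In rank three we use the cohomology of $SL_3(\ZZ)$ computed in \cite{BHHM}, together with a count of sign changes in period polynomials. Central $L$-values may vanish, and a separate argument in rank four deals with this. Related ternary polynomial relations, in one set of variables, were connected with cusp forms by Goncharov \cite{GO} and by Ilin and Ono \cite{IO}.

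In the last section we apply Theorem \ref{thm:main} to identities among Eisenstein series (Theorem \ref{thm:eis}).

\section{Kronecker's function and Zagier's formula}\label{sect2}

We recall some facts from \cite{ZA2}. The function $F_\tau$ is symmetric and odd. As a function of $y$ it has simple poles on $2\pi i(\ZZ+\ZZ\tau)$, with residue $1$ at $0$, and
$$F_\tau(x,y+2\pi i(l+m\tau))=e^{-mx}F_\tau(x,y)\qquad(l,m\in\ZZ).$$
The product $F_\tau(x_1,y_1)F_\tau(x_2,y_2)$ satisfies \eqref{eq:fay}; this is Fay's identity. Write $G_k=-B_k/2k+\sum_{m\ge1}\sigma_{k-1}(m)q^m$ for even $k$, and $G^{(j)}=(q\,d/dq)^jG$. Then
\begin{align}
F_\tau(x,y)&=\frac1x+\frac1y-2\sum_{\substack{r,s\ge0\\ r+s\text{ odd}}}
G_{|r-s|+1}^{(\min(r,s))}\frac{x^ry^s}{r!\,s!}\label{eq:laurent}\\
&=\frac{x+y}{xy}\exp\Bigl(\sum_{k\ge2\text{ even}}\frac2{k!}\bigl(x^k+y^k-(x+y)^k\bigr)G_k\Bigr).\label{eq:exp}
\end{align}
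Hence the coefficients of $\Phi_\tau^{a,b}$ lie in the part $\widetilde M_k$ of weight $k$ of the ring $\CC[G_2,G_4,G_6]$ of quasimodular forms. From \eqref{eq:F} and \eqref{eq:exp} we get
\begin{equation}\label{eq:heat}
\Delta\Phi_\tau=q\frac{d}{dq}\Phi_\tau,\qquad
N\Phi_\tau=-\frac12\frac{\partial}{\partial G_2}\Phi_\tau .
\end{equation}

For $f\in S_k$ let $r_f^\pm(X)$ be the even and odd parts of $\int_0^{i\infty}f(z)(z-X)^{k-2}dz$. By the Eichler-Shimura theorem \cite{KZ}, $f\mapsto r_f^-$ identifies $S_k$ with $\cV_{k-2}$, after homogenization. Likewise $f\mapsto r_f^+$ identifies $S_k$ with a complement of $X^{k-2}-1$ in the space of even period polynomials. We need the following part of the main theorem of \cite{ZA2}.

\begin{thm}[Zagier]\label{thm:zagier}
Let $n=2$, $a,b\ge0$ and $k=a+b+2\ge4$. At $(x_1,y_1;x_2,y_2)=(1,-X;X,1)$, the function $\Phi_\tau^{a,b}$ becomes a Laurent polynomial in $X$ with coefficients in $M_k$. Expand it in the basis of normalized Hecke eigenforms. The coefficient of a cusp form $f$ is a nonzero constant times $L(f,b+1)r_f^-(X)$ if $b$ is even, and a nonzero constant times $L(f,b+1)r_f^+(X)$ if $b$ is odd.
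\end{thm}

By the Euler product and the functional equation, $L(f,b+1)\ne0$ here unless $a=b$.

\begin{proof}[Proof of Proposition \ref{prop:sum}]
By Fay's identity there is an odd symbol $D'$ with reciprocity function $\Phi_\tau$. Each $D'(A)$ is a finite sum of functions $\pm\gamma\Phi_\tau$, so it can be expanded by bidegree. It remains to prove that $D_\tau=D'$. This is clear when $\det A=\pm1$.

For every integer $h\ne0$ we have
$$\frac1h\sum_{l,m\bmod h}e^{mx}F_\tau\Bigl(hx,\frac{y+2\pi i(l+m\tau)}h\Bigr)=F_\tau(x,y),$$
since for generic $x$ both sides have the same quasi-periodicity, poles and residues in $y$. Hence $D_\tau(A)$ is unchanged when a column is rescaled.

If $|\det A|>1$, choose a nonzero integral vector $v=\sum t_iv_i$ with $0\le t_i<1$. Put $J=\{i\mid t_i\ne0\}$, and let $A_i$ be $A$ with $v_i$ replaced by $v$. Then $D'(A)=\sum_{i\in J}D'(A_i)$. To prove the same for $D_\tau$, rescale the vectors so that $v=\sum_{i\in J}v_i$. Now $A_i=A\gamma_i$ with $\gamma_i\in SL_n(\ZZ)$, and the relation $\Phi_\tau=\sum_{i\in J}\gamma_i\Phi_\tau$ gives the identity term by term. Before rescaling we had $|\det A_i|<|\det A|$, so induction completes the proof.
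\end{proof}

\section{Residues and harmonic solutions}\label{sect3}

From now on, solutions are Laurent polynomials. Three simple operations will be used throughout.

First, the coefficient in a solution of a fixed monomial in some of the slots is a solution of lower rank. (In rank one only the parity condition is imposed.)

Second, exchanging $x$ and $y$ preserves solutions, as one sees by changing the sign of the second slot in \eqref{eq:fay}. We call this \emph{mirror symmetry}. It fixes $\Phi_\tau$.

Third, if $\varphi(x)$ and $\psi(y)$ are odd solutions depending only on $x$ and only on $y$, then $\varphi*\psi$ is an odd solution. Indeed, $h(x_1)g(y_2)+h(x_2)g(y_1)$ satisfies \eqref{eq:fay} for all odd functions $h$ and $g$. In particular $\Pi_n(a,b)\subset\cH_n(a,b)$. Similarly, the antisymmetrized product $\varphi\wedge\psi$ of two such even solutions is an even solution.

\begin{lem}\label{lem:poles}
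Let $R=x_1^{-r}(T_0+x_1T_1+\cdots)$ be an odd or even solution, where $r\ge1$ and the $T_j$ are free of $x_1$. Then $T_0$ is independent of $y_1$. If $r\ge2$, then $y_j^{-1}\partial T_0/\partial x_j$ is the same for all $j\ge2$, and it vanishes if $R$ is independent of $y$. These conclusions remain true if \eqref{eq:fay} holds only up to a function free of $x_1$.
\end{lem}

\begin{proof}
By \eqref{eq:fay}, the difference $R-R(x_1,y_1-y_2;x_1+x_2,y_2;\dots)$ is regular along $x_1=0$. Its coefficient of $x_1^{-r}$ shows that the rational function $T_0$ is invariant under $y_1\mapsto y_1-y_2$, so it is free of $y_1$. For $r\ge2$ the next coefficient gives
$$T_1(y_1)-T_1(y_1-y_2)=\partial T_0/\partial x_2.$$
Thus $\partial T_1/\partial y_1$ is free of $y_1$ and equals $y_2^{-1}\partial T_0/\partial x_2$. The second slot can be replaced by any later one.
\end{proof}

It follows that in an element of $\cS_n$ each slot lies in the space
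$$W:=\text{the span of $x^{-1}$, $y^{-1}$ and the $x^ry^s$ with $r,s\ge0$, $r+s$ odd}.$$
Put $\cS_1=W$. Let $\rho_xR$ and $\rho_yR$ be the coefficients of $x_n^{-1}$ and $y_n^{-1}$ in $R$. These \emph{residues} are maps
$$\rho_x:\cS_n(a,b)\to\cS_{n-1}(a+1,b),\qquad \rho_y:\cS_n(a,b)\to\cS_{n-1}(a,b+1).$$
They commute and preserve the weight, and $R$ is a polynomial if and only if both of its residues vanish. The operators $N$ and $\Delta$ commute with $GL_n(\ZZ)$, preserve $\cS_n$, and commute with the residues.

A monomial is \emph{pure} if each of its slots is a power of $x$ or a power of $y$. Pure monomials are harmonic.

\begin{lem}\label{lem:harm}
\begin{enumerate}
\item $\cS_2(0,0)$ is spanned by $x_1/x_2+x_2/x_1+y_1/y_2+y_2/y_1$.
\item In weights $0$ and $2$, the space $\cS_n(a,b)$ is spanned by the $\Phi_\tau^{a,b}$.
\item In weight $k\ge4$ we have $\cS_n(a,b)=\cH_n(a,b)\oplus N\cS_n(a-1,b-1)$.
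\end{enumerate}
\end{lem}

\begin{proof}
The right side of \eqref{eq:fay} minus the left side equals $3$ for $x_1/x_2+x_2/x_1$, and $-3$ for $y_1/y_2+y_2/y_1$. This proves (1).

In weight $0$ every slot is a pole, so each bidegree contains at most one symmetrized monomial. In weight $2$ one slot is $x$ or $y$ and the others are poles. There are then at most two symmetrized monomials, and when there are two, their coefficients are equal by (1). All these monomials occur in $\Phi_\tau$, which proves (2).

In weight $k$ we have $\Delta N=N\Delta+k$. The nonzero eigenvalues of $N\Delta$ in weight $k$ are eigenvalues of $\Delta N$ in weight $k-2$. By induction, all eigenvalues of $\Delta N$ in weight $k$ are real and at least $k$. So $\Delta N$ is invertible in positive weight, and (3) follows.
\end{proof}

By the same argument, every polynomial solution, odd or even, is uniquely a sum $\sum N^jR_j$ with harmonic polynomial solutions $R_j$.

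For $k\ge4$ we have $\widetilde M_k=M_k\oplus(q\,d/dq)\widetilde M_{k-2}$. Extend each $\lambda\in M_k^*$ by zero on the second summand, and apply it to coefficients to define
$$E_\lambda^n(a,b):=\lambda(\Phi_\tau^{a,b}),\qquad
\cE_n(a,b):=\{E_\lambda^n(a,b)\mid\lambda\in M_k^*\}.$$
By \eqref{eq:heat} these solutions are harmonic. By \eqref{eq:laurent},
\begin{equation}\label{eq:res}
\rho_xE_\lambda^n(a,b)=E_\lambda^{n-1}(a+1,b),\qquad
\rho_yE_\lambda^n(a,b)=E_\lambda^{n-1}(a,b+1).
\end{equation}
Let $\lambda_0$ be the constant term of the $q$-expansion. Then $E_{\lambda_0}^n(a,b)$ is the part of bidegree $(a,b)$ of $\prod_i(c(x_i)+c(y_i))$. In particular $E^2_{\lambda_0}(k-2,0)=g_{k-2}$, and $E^2_{\lambda_0}(a,b)$ is a nonzero multiple of $x^a*y^b$ when $a$ and $b$ are odd and positive. Whenever we write $\cH_n$ or $\cE_n$ below, the weight is even and at least $4$.

\begin{lem}\label{lem:inj}
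Let $a,b\ge0$.
\begin{enumerate}
\item If $a\ne b$ and $E_\lambda^2(a,b)\in\CC E_{\lambda_0}^2(a,b)$, then $\lambda\in\CC\lambda_0$.
\item If $n\ge3$ and $E_\lambda^n(a,b)$ is a polynomial, then $\lambda=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Under the substitution of Theorem \ref{thm:zagier}, $E_{\lambda_0}^2(a,b)$ becomes a multiple of $X^{k-2}-1$ if $b$ is odd. If $b$ is even, it is zero or has a pole at $X=0$. Since $L(f,b+1)\ne0$, that theorem and the Eichler-Shimura theorem give $\lambda(f)=0$ for all cuspidal eigenforms $f$. This proves (1).

In (2), taking residues gives $E_\lambda^2(a'+1,b)=E_\lambda^2(a',b+1)=0$ with $a'=a+n-3$. At least one of these two bidegrees has unequal entries, so $\lambda\in\CC\lambda_0$. One of them has odd entries, so $\lambda=0$.
\end{proof}

\begin{lem}\label{lem:neg}
\begin{enumerate}
\item If $b<0$ and $\cH_{n-1}(a,b+1)=\cE_{n-1}(a,b+1)$, then $\cH_n(a,b)=\cE_n(a,b)$.
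\item $\cH_2(a,b)=\cE_2(a,b)$ for $b\le0$.
\end{enumerate}
\end{lem}

\begin{proof}
For $b<0$ the map $\rho_y$ is injective, so (1) follows from \eqref{eq:res}.

The harmonic elements of $W$ of weight $k$ are spanned by $x^{k-1}$ and $y^{k-1}$, so $\cH_1=\cE_1$. Together with (1) this gives (2) for $b<0$. It also shows that $R\in\cH_2(k-2,0)$ has $\rho_yR=0$ and $\rho_xR\in\CC x^{k-1}$. Hence $\cH_2(k-2,0)=\cW_{k-2}$, which has dimension $\dim M_k$. The map $\lambda\mapsto E_\lambda^2(k-2,0)$ is injective by Lemma \ref{lem:inj}(1), so it is onto.
\end{proof}

\section{A rule of signs for odd period polynomials}\label{sect4}

In this section we show that more than two thirds of the adjacent coefficients of an odd period polynomial have opposite signs. At most two of the three sides of a triangle can join opposite signs, and this gives a vanishing result in three variables.

\begin{lem}\label{lem:sign}
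Let $\sum_{i=1}^{m-1}c_ix_1^{2i-1}x_2^{2m-2i-1}$ be a nonzero real element of $\cV_{2m-2}$. Choose $\varepsilon_i=\pm1$ with $\varepsilon_ic_i\ge0$ for $2\le i\le m-2$. Then $\varepsilon_i=\varepsilon_{i+1}$ for at most $m/3-2$ values of $i$.
\end{lem}

\begin{proof}
There is a nonzero $f\in S_{2m}$ with real Fourier coefficients such that
$$c_i=(-1)^i\binom{2m-2}{2i-1}\Lambda(2i),\qquad
\Lambda(s)=\int_0^\infty f(\sqrt{-1}\,t)\,t^{s-1}dt.$$
By the valence formula, $f$ has at most $2(2m/12-1)=m/3-2$ zeros on the positive imaginary axis. By Descartes' rule for Laplace transforms \cite[Part V, Chapter 1]{PS}, $\Lambda$ has at most $m/3-2$ real zeros, counted with multiplicity.

If $\varepsilon_i=\varepsilon_{i+1}$ for $r$ values of $i$, then $\Lambda$ is alternately $\ge0$ and $\le0$ at some $r+1$ points. Add to $\Lambda$ a small multiple of a polynomial which alternates strictly in the same way. The sum has at least $r$ zeros between these points. By Hurwitz's theorem, $\Lambda$ has at least $r$ real zeros with multiplicity.
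\end{proof}

A nonzero element of $\cV_{2m-2}$ exists only for $m\ge6$, and then $m-4>m/3-2$. Taking all $\varepsilon_i$ equal, we see that
\begin{equation}\label{eq:extreme}
\cV_w\cap\CC\,e_w=0,\qquad\text{where }e_w:=x_1x_2^{w-1}+x_1^{w-1}x_2 .
\end{equation}

\begin{prop}\label{prop:sign}
Let $Q(x_1,x_2,x_3)$ be a symmetric homogeneous polynomial, odd in each variable. Suppose that for each $l\ge2$ the coefficient of $x_3^{2l-1}$ lies in $\cV_w+\CC e_w$ for some $w$. Then $Q$ has no monomial in which all three exponents are at least $3$.
\end{prop}

\begin{proof}
We may assume that $Q$ is real. Let $c(i,j,l)$ be the coefficient of $x_1^{2i-1}x_2^{2j-1}x_3^{2l-1}$. Regard it as a function on the triangular grid of points with $i,j,l\ge2$ and $i+j+l$ fixed. A \emph{line} is obtained by fixing one coordinate, and an \emph{edge} joins two consecutive points of a line.

Give each edge a cost. On a line where the function vanishes identically, each edge costs $1/3$. On any other line, an edge costs $1$, $1/2$ or $0$ according as the product of the values at its ends is positive, zero or negative.

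The edges are partitioned into the triangles with vertices $(i+1,j,l)$, $(i,j+1,l)$, $(i,j,l+1)$. Each triangle costs at least $1$. If no value is zero, two values have the same sign. If exactly one value is zero, two edges cost $1/2$. If two or more values are zero, every edge costs at least $1/3$. So the average cost of an edge is at least $1/3$.

Now take a line on which the function is not identically zero, and let $m$ be the sum of its two varying coordinates. Then $m\ge6$, and the line has $m-4$ edges. Apply Lemma \ref{lem:sign} and average over all choices of $\varepsilon_i$ at the zeros. The line costs at most $m/3-2$, which is less than $(m-4)/3$. If such a line existed, the average cost of an edge would therefore be less than $1/3$.
\end{proof}

\section{Reciprocity functions of rank three}\label{sect5}

In this section we prove the following proposition and draw two consequences from it.

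\begin{prop}\label{prop:three}
$\cH_3(a,b)=\cE_3(a,b)+\Pi_3(a,b)$.
\end{prop}

Let $\Gamma=SL_3(\ZZ)$ and $\cO=\CC[x_1,x_2,x_3,y_1,y_2,y_3]/(N)$. The ring $\cO$ is a unique factorization domain. Its part $\cO(a,b)$ of bidegree $(a,b)$ is the irreducible representation of highest weight $(a,0,-b)$, and is isomorphic to the space of harmonic polynomials of that bidegree. We quote the following cases of the computation in \cite[Theorem 16 and Corollary 18]{BHHM}.

\begin{thm}[Bajpai, Harder, Horozov and Moya Giusti]\label{thm:bhhm}
Let $a\ne b$ and $h^q=\dim H^q(\Gamma,\cO(a,b))$. These numbers are symmetric in $a$ and $b$.
\begin{enumerate}
\item If $a>0$ is even and $b$ is odd, then $h^2=\dim S_{a+b+3}$ and $h^3=\dim S_{a+2}$.
\item If $a,b>0$ are even, then $h^3=1+\dim S_{a+2}+\dim S_{b+2}$.
\item If $a>0$ is even and $b=0$, then $h^3=\dim S_{a+2}$.
\item If $a$ and $b$ are odd, then $h^3=0$.
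\end{enumerate}
\end{thm}

By Borel-Serre duality \cite{BS}, the trivial $\CC[\Gamma]$-module has a resolution of length $3$ by finitely generated projective modules, whose dual resolves $\mathrm{St}\otimes\CC$. Hence for every $\CC[\Gamma]$-module $M$ there is a natural isomorphism
\begin{equation}\label{eq:dual}
\mathrm{Hom}_\Gamma(\mathrm{St},M)\cong H_3(\Gamma,M).
\end{equation}
In particular, the harmonic polynomial solutions of bidegree $(a,b)$ form a space of dimension at most $h^3$.

\begin{proof}[Proof of Proposition \ref{prop:three}]
By Lemma \ref{lem:neg} and mirror symmetry, two cases remain: $b=0$, and $a,b\ge1$.

\emph{The case $b=0$.} Write $a=2L-1$ and let $R\in\cH_3(a,0)$. By Lemma \ref{lem:neg}(2) and \eqref{eq:res}, we may subtract an element of $\cE_3(a,0)$ and assume $\rho_xR=0$. We show that $R=0$.

Since $\rho_y^2R\in\cH_1(a,2)=0$, we can write
$$R=Q(x)+\sum_{l=1}^Lt_l\sum_{\text{permutations of slots}}x_1^{2j}y_1\,y_2^{-1}\,x_3^{2l-1}
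\qquad(j=L-l),$$
where $Q=\sum_lQ_l(x_1,x_2)x_3^{2l-1}$ is a polynomial. The coefficient of $x_3^{2l-1}$ in $R$ is the solution
$$Q_l+t_l\bigl(x_1^{2j}y_1/y_2+x_2^{2j}y_2/y_1\bigr).$$
For $j=0$, Lemma \ref{lem:harm}(1) gives $t_L=0$. For $j\ge1$, subtracting the solution $t_lN(x^{2j-1}*y^{-1})$ gives $Q_l-t_le_{2j}\in\cV_{2j}$. By Proposition \ref{prop:sign} and \eqref{eq:extreme},
\begin{equation}\label{eq:Ql}
Q_l=t_le_{2j}
\end{equation}
for $l\ge2$, $j\ge1$. The symmetry of $Q$ now gives $t_j=t_l$ when $j,l\ge2$. On the other hand, $\Delta\rho_yR=0$ means
\begin{equation}\label{eq:tl}
jt_l+lt_j=0\qquad(j,l\ge1,\ j+l=L).
\end{equation}
So $t_l=0$ for $2\le l\le L-2$. It follows that $Q_1$ is a multiple of $e_{2L-2}$ when $L\ge2$, and so \eqref{eq:Ql} holds for $l=1$ too. If $L\ge3$, the symmetry of $Q$ gives $t_1=2t_{L-1}$, and both vanish by \eqref{eq:tl}. If $L=2$, then \eqref{eq:tl} gives $t_1=0$ directly. Hence $R=0$.

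\emph{The case $a,b\ge1$.} By Theorem \ref{thm:bhhm}(1), the polynomials in $\cH_3(a,b)$ are exactly the elements of $\Pi_3(a,b)$. In view of Lemma \ref{lem:inj}(2), it suffices to prove
\begin{equation}\label{eq:bound}
\dim\cH_3(a,b)/\Pi_3(a,b)\le\dim S_k+1 .
\end{equation}
Put $V=\cO(a,b)$, and consider the $\Gamma$-module
$$M=\sum_\ell\ell^{-1}\cO(a+1,b)+\sum_{\ell'}\ell'^{-1}\cO(a,b+1).$$
Here $\ell$ and $\ell'$ run over the primitive integral linear forms in $x$ and in $y$, up to sign. They are pairwise non-associate primes of $\cO$. Hence $M/V$ is the direct sum of the modules induced from
$$M_1=x_3^{-1}\cO(a+1,b)/V,\qquad M_2=y_1^{-1}\cO(a,b+1)/V,$$
which are modules for the stabilizers $\Gamma_1$ of $\pm x_3$ and $\Gamma_2$ of $\pm y_1$. These are the two maximal parabolic subgroups containing the minimal one $\Gamma_0=\Gamma_1\cap\Gamma_2$.

Let $R\in\cH_3(a,b)$. Its double residues are harmonic elements of $W$ whose bidegrees have two positive entries, so they vanish. Thus each monomial of $R$ has at most one pole, and the symbol of $R$ restricts on $N=0$ to an element of $\mathrm{Hom}_\Gamma(\mathrm{St},M)$. If that element takes values in $V$, then $\rho_xR$ and $\rho_yR$ are harmonic polynomials divisible by $x_1y_1+x_2y_2$. They are then zero, and $R\in\Pi_3(a,b)$. By \eqref{eq:dual} and Shapiro's lemma, the quotient in \eqref{eq:bound} therefore embeds in the kernel of the connecting map
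$$H_3(\Gamma_1,M_1)\oplus H_3(\Gamma_2,M_2)\longrightarrow H_2(\Gamma,V).$$
This map factors through the connecting maps $\delta_i:H_3(\Gamma_i,M_i)\to H_2(\Gamma_i,V)$.

The maps $\delta_i$ are injective. Indeed, $\Gamma_1=U\rtimes GL_2(\ZZ)$ with $U\cong\ZZ^2$, so that $H_3(\Gamma_1,V')=H_1(GL_2(\ZZ),V'^U\otimes\det)$ for any module $V'$. The modules $V$ and $x_3^{-1}\cO(a+1,b)$ have the same $U$-invariants, namely $x_3^a$ times the forms of degree $b$ in $y_1,y_2$. So the inclusion induces an isomorphism on $H_3$, and $\delta_1$ is injective. The argument for $\delta_2$ is the same.

It remains to bound the kernel of the composite
$$H_2(\Gamma_1,V)\oplus H_2(\Gamma_2,V)\longrightarrow H_2(\partial Y,V)\longrightarrow H_2(Y,V)=H_2(\Gamma,V),$$
where $Y$ is the Borel-Serre compactification for $\Gamma$, an oriented orbifold of dimension $5$. The kernel of the second map is a quotient of $H_3(Y,\partial Y;V)\cong H^2(\Gamma,V)$. This has dimension $\dim S_k$ by Theorem \ref{thm:bhhm}(1).

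By the Mayer-Vietoris sequence for the two faces of $\partial Y$, the kernel of the first map is a quotient of $H_2(\Gamma_0,V)$. By Kostant's theorem \cite{KO}, the second cohomology of the unipotent radical of $\Gamma_0$ with coefficients in $V$ has the two weights
$$(-1,\,-b-1,\,a+2),\qquad(-b-2,\,a+1,\,1).$$
Since $a+b$ is odd, exactly one of them is trivial on the diagonal matrices of $\Gamma$. The same holds for the dual of $V$, so $\dim H_2(\Gamma_0,V)=1$. This proves \eqref{eq:bound}.
\end{proof}

\begin{cor}\label{cor:slice}
Let $R\in\cS_3(a,0)$.
\begin{enumerate}
\item If $a\ge1$ and $\rho_yR\in\CC\,x^a*y$, then $R\in\CC E^3_{\lambda_0}(a,0)$.
\item If $a>-3$ and $\rho_yR=0$, then $R=0$.
\end{enumerate}
\end{cor}

\begin{proof}
We may assume that $a$ is odd. In (1) all monomials of $R$ are pure, so $R$ is harmonic and $R=E^3_\lambda(a,0)$. Then $\lambda\in\CC\lambda_0$, by Lemma \ref{lem:inj}(1) if $a>1$, and because $\dim M_4=1$ if $a=1$.

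Since $\rho_yE^3_{\lambda_0}(a,0)\ne0$, this gives (2) for $a\ge1$. For $a=-1$, Lemma \ref{lem:harm}(1) gives $\rho_xR=0$, so $R=0$.
\end{proof}

\begin{cor}\label{cor:poly}
Every polynomial in $\cH_4(a,b)$ belongs to $\Pi_4(a,b)$. For $n\ge5$, the only polynomial in $\cH_n(a,b)$ is zero.
\end{cor}

\begin{proof}
By Proposition \ref{prop:three} and Lemma \ref{lem:inj}(2), the polynomials in $\cS_3$ are spanned by the spaces $N^j\Pi_3$. Put $z_i=x_iy_i$, and write each polynomial uniquely as a combination of pure monomials with coefficients in $\CC[z_1,\dots,z_n]$. Acting on these coefficients, $\partial/\partial z_1-\partial/\partial z_2$ kills all polynomials in $\cS_3$. Hence it kills every polynomial $R\in\cH_n(a,b)$ with $n\ge4$. By symmetry, $R=\sum N^jR_j$, where all monomials of the $R_j$ are pure. Since $R$ and the $R_j$ are harmonic, $R=R_0$.

By the description in rank three, a monomial of $R$ cannot have powers of $x$ in three slots, or powers of $y$ in three slots. So $R=0$ if $n\ge5$. If $n=4$, then $R$ is determined by its part in the variables $x_1,x_2,y_3,y_4$. This part lies in $\cV_a\otimes\cV_b$, and it is zero unless $a$ and $b$ are even and positive.
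\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:low}}\label{sect6}

We begin with rank four. When $a=b$ below, a central $L$-value may vanish, and one residue does not determine $\lambda$ modulo $\CC\lambda_0$. We then use the other residue instead.

\begin{lem}\label{lem:four}
Let $a,b\ge0$ and $R\in\cH_4(a,b)$. Assume one of the following:
\begin{enumerate}
\item[(i)] $a$ and $b$ are even, and $\rho_yR=0$;
\item[(ii)] $a$ and $b$ are odd, and $\rho_yR=x^a*\psi(y)$ with $\psi\in\cV_{b+1}$.
\end{enumerate}
Then $R\in\Pi_4(a,b)$. In particular, $R=0$ in case {\rm(ii)}.
\end{lem}

\begin{proof}
By Proposition \ref{prop:three}, $\rho_xR=E^3_\lambda(a+1,b)+P$ with $P\in\Pi_3(a+1,b)$. Since $P$ and $\rho_yR$ are polynomials, we have
\begin{equation}\label{eq:two}
E^2_\lambda(a+1,b+1)=0,\qquad T:=\rho_x^2R=E^2_\lambda(a+2,b),\qquad\rho_yT=0.
\end{equation}
We claim that $\lambda\in\CC\lambda_0$. For $a\ne b$ this follows from Lemma \ref{lem:inj}(1).

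Suppose $a=b$. Every monomial of $T$ has a slot $x^ry^s$ with $r>s\ge0$. Let $u$ be its other slot, and let $R'\in\cS_3(r-2,s)$ be the coefficient of $u$ in the fourth slot of $R$. Then $\rho_x^2R'$ is a nonzero multiple of $x^ry^s$. Hence $\Delta^sR'$ is a nonzero element of $\cS_3(r-s-2,0)$, and Corollary \ref{cor:slice}(2) gives $\Delta^s\rho_yR'\ne0$. But $\rho_yR'$ is the coefficient of $u$ in $\rho_yR$, whose monomials are pure. So we are in case (ii), with $s=0$ and $u=y^b$. Thus $T=0$ in case (i), and $T\in\CC\,x^{a+2}*y^b$ in case (ii). Lemma \ref{lem:inj}(1), applied in bidegree $(a+2,b)$, proves the claim.

In case (i) we have $E^2_{\lambda_0}(a+1,b+1)\ne0$, so $\lambda=0$ by \eqref{eq:two}. Hence $\rho_xR=x^{a+1}*\psi'(y)$ with $\psi'\in\cV_b$. If $a\ge2$, subtracting a multiple of $g_a(x)*\psi'(y)\in\Pi_4(a,b)$ makes $R$ a polynomial. If $a=0$, the coefficient of each $y_3^sy_4^{b-s}$ in $R$ is an element of $\cS_2(0,0)$ without poles in $y$. It vanishes by Lemma \ref{lem:harm}(1), so $\psi'=0$ and $R$ is already a polynomial. Now apply Corollary \ref{cor:poly}.

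In case (ii), $E^3_{\lambda_0}(a+1,b)$ is a multiple of $g_{a+1}(x)*y^b$. Therefore $\rho_xR=\varphi(x)*y^b$ with $\varphi\in\cW_{a+1}$. Let $R''\in\cS_3(0,b)$ be the coefficient of $x_4^a$ in $R$. Then $\rho_xR''\in\CC\,x*y^b$ and $\rho_yR''=\psi$. By the mirror image of Corollary \ref{cor:slice}(1), $R''$ is a multiple of $E^3_{\lambda_0}(0,b)$. So the polynomial $\psi$ is a multiple of $g_{b+1}$, which forces $\psi=0$.

Now $\rho_yR=0$. By Corollary \ref{cor:slice}(2), the coefficient of $y_4^b$ in $R$ vanishes, and so does its residue $\varphi$. Thus $R$ is a polynomial, and $R=0$ by Corollary \ref{cor:poly}.
\end{proof}

\begin{lem}\label{lem:five}
If $n\ge5$ and $a\ge0$, then $\rho_y$ is injective on $\cH_n(a,b)$.
\end{lem}

\begin{proof}
Let $\rho_yR=0$. We may assume $b\ge0$. By Corollary \ref{cor:poly} it suffices to prove that $\rho_xR=0$.

For $n=5$, Lemma \ref{lem:four} gives $\rho_xR\in\Pi_4(a+1,b)$. The coefficient of each $y_4^sy_5^{b-s}$ in $R$ vanishes by Corollary \ref{cor:slice}(2). Hence so does the coefficient of each $y_3^sy_4^{b-s}$ in $\rho_xR$. These coefficients determine an element of $\Pi_4(a+1,b)$, so $\rho_xR=0$.

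For $n\ge6$, we have $\rho_y\rho_xR=0$, and $\rho_xR=0$ by induction.
\end{proof}

\begin{prop}\label{prop:all}
$\cH_n(a,b)=\cE_n(a,b)+\Pi_n(a,b)$ for every $n\ge3$.
\end{prop}

\begin{proof}
We use induction on $n$, starting from Proposition \ref{prop:three}. By Lemma \ref{lem:neg}(1) and mirror symmetry, we may assume $a,b\ge0$. Let $R\in\cH_n(a,b)$. By the induction hypothesis and \eqref{eq:res}, we can subtract an element of $\cE_n(a,b)$ so that
$$\rho_yR\in\Pi_{n-1}(a,b+1).$$

Let $n=4$. If $a$ and $b$ are odd, apply Lemma \ref{lem:four}(ii). If they are even, we may suppose $a\le b$ by mirror symmetry. Then $\rho_yR=\varphi(x)*y^{b+1}$ with $\varphi\in\cV_a$. If $\varphi\ne0$, then $b\ge2$, and we subtract a multiple of $\varphi(x)*g_b(y)$ to make $\rho_yR=0$. Now apply Lemma \ref{lem:four}(i).

Let $n=5$. Since $a+b$ is odd, we may suppose that $a$ is odd, by mirror symmetry. Then $\Pi_4(a,b+1)=0$. For $n\ge6$ we always have $\Pi_{n-1}(a,b+1)=0$. In both cases $\rho_yR=0$, and $R=0$ by Lemma \ref{lem:five}.
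\end{proof}

\begin{proof}[Proofs of Theorems \ref{thm:main} and \ref{thm:low}]
The evaluations at points $\tau$ span $\widetilde M_k^*$. So the span of the $\Phi_\tau^{a,b}$ consists of the functions $\mu(\Phi_\tau^{a,b})$ with $\mu\in\widetilde M_k^*$, and it contains $\cE_n(a,b)$. The sum of these spans over all $(a,b)$ is stable under $N$, by \eqref{eq:heat}. Both spanning statements now follow from Lemma \ref{lem:harm} and Proposition \ref{prop:all}, by induction on the weight. Since a symbol is determined by its reciprocity function, Proposition \ref{prop:sum} gives Theorem \ref{thm:main}(1).

For Theorem \ref{thm:main}(2) it remains to show that $\lambda\mapsto E^n_\lambda(a,b)$ is injective. If $a,b\ge0$, use Lemma \ref{lem:inj}(2). If $2-n\le b<0$, then $\rho_x^{n-2+b}\rho_y^{-b}$ sends $E^n_\lambda(a,b)$ to $E^2_\lambda(k-2,0)$, which determines $\lambda$. The case $a<0$ is the mirror image.

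Finally, for $n=3,4$, suitable spaces $\Pi_n(a,b)$ contain nonzero polynomials, because $\cV_{10}\ne0$. Suppose that such a polynomial equals $\mu(\Phi_\tau^{a,b})$, and let $\lambda$ be the restriction of $\mu$ to $M_k$. Then $\mu-\lambda$ factors through $\partial/\partial G_2$. By \eqref{eq:heat} and Lemma \ref{lem:harm}(3), the polynomial equals $E^n_\lambda(a,b)$. This contradicts Lemma \ref{lem:inj}(2).
\end{proof}

\section{Proofs of Theorems \ref{thm:all} and \ref{thm:cot}}\label{sect7}

Call $r-s$ the \emph{charge} of a slot $x^ry^s$. Multiplication by $N$ does not change charges.

\begin{lem}\label{lem:even}
In an even polynomial solution of rank $n\ge4$, every monomial has at most two slots of positive charge, at most two of negative charge, and at most one of charge zero.
\end{lem}

\begin{proof}
Consider first the even harmonic polynomial solutions of rank three and bidegree $(a,b)$ with $a\ne b$. Here $a+b$ is even. By Theorem \ref{thm:bhhm}(4) there are none unless $a$ and $b$ are even. In that case we have the solutions $\varphi(x)\wedge y^b$ and $x^a\wedge\psi(y)$, where $\varphi$ and $\psi$ are even period polynomials. For $a,b>0$ the two families meet in the line spanned by $x^a\wedge1\wedge y^b$. For $b=0$ the map $\varphi\mapsto\varphi\wedge1$ has kernel $\CC(x_1^a-x_2^a)$. By Theorem \ref{thm:bhhm}(2), (3) and \eqref{eq:dual}, these solutions span the whole space.

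It follows that, in any rank, three slots of a monomial cannot have charges that are all positive, all negative, or of the form $(e,0,0)$ with $e\ne0$.

It remains to exclude monomials all of whose charges are zero. Fix monomials of charge zero in the slots $3,\dots,n$. As $n\ge4$, their coefficient is a polynomial $g(z_1,z_2)$ in $z_i=x_iy_i$, by what was just shown. With $u=x_2y_1$, equation \eqref{eq:fay} reads
$$g(z_1,z_2)=g(z_1+u,z_2-u)+g(z_1-z_1z_2/u,\ z_2+z_1z_2/u).$$
So the polynomial $g(z_1+u,z_2-u)$ tends to zero as $u\to\infty$, and $g=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
First let $\psi$ be a solution of rank at least four which depends only on $y$. By the mirror image of Lemma \ref{lem:poles}, the leading coefficient at a pole of order at least two would be a nonzero constant. A nonzero constant is neither odd nor antisymmetric, so $\psi$ has simple poles. If $\psi$ is even, it is then a polynomial, and it vanishes by Lemma \ref{lem:even}. If $\psi$ is odd, any three slots of any of its monomials have total degree $-3$, by the mirror image of Corollary \ref{cor:slice}(2). So $\psi$ is a multiple of $\prod y_i^{-1}$.

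Now let $R$ be an odd or even solution of rank $n\ge5$, with a pole of order $r\ge2$ along $x_1=0$. By Lemma \ref{lem:poles}, its leading coefficient $T_0$ is a rational function of $y_2,\dots,y_n$ and $N'=\sum_{j\ge2}x_jy_j$. Its poles lie on coordinate hyperplanes, so $T_0=\sum_{j\ge0}N'^j\psi_j(y)$. Each $\psi_j$ is a solution of rank $n-1$. Hence $R$ is odd, each $\psi_j$ is a multiple of $\prod_{i\ge2}y_i^{-1}$, and $r$ is odd.

Subtracting $\sum_jN^j(x^{-r}*\psi_j)$ lowers $r$ and introduces only simple poles in $y$. Repeat this, and then do the same with $x$ and $y$ exchanged. This proves (1).

The argument also shows that an even solution of rank $n\ge5$ has simple poles. By Lemma \ref{lem:poles} a slot with a pole is $x^{-1}$ or $y^{-1}$, which is odd. So the solution is a polynomial, and (2) follows from Lemma \ref{lem:even}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cot}]
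The function $R$ is symmetric. Write $z=(z_3,\dots,z_n)$ and
$$\delta(p,q,z)=R(p+q,q,z)+R(p,p+q,z)-R(p,q,z).$$
Fix pairwise coprime odd positive integers $z_j$. Let $p$ and $q$ be positive, coprime, and congruent to $1$ modulo every $z_j$. Substitute the reciprocity law in $\delta$. The terms with first entry $p$, $q$ or $p+q$ cancel, by periodicity and oddness. The other terms depend only on $z$. By Zariski density, $\delta$ is independent of its first two variables.

We may now assume that $R$ is homogeneous. By Lemma \ref{lem:poles} and oddness, it has simple poles. Let $Q(x_1,x_2,x_3)$, of degree $a$, be the coefficient in $R$ of a monomial in $x_4,\dots,x_n$. We claim that $Q$ is a multiple of the part of degree $a$ of $c(x_1)c(x_2)c(x_3)$.

For $a<0$ there is only one symmetrized monomial, and the claim is clear. For $a\ge1$ let $t$ be the coefficient of $x_1x_2^{-1}x_3^a$ in $Q$. The coefficient in $Q$ of each power of $x_3$ other than $x_3^a$ is a solution of rank two. By Lemma \ref{lem:harm}(1),
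$$Q+t\,x^a*(y*y^{-1})\in\cS_3(a,0),$$
and the claim follows from Corollary \ref{cor:slice}(1).

Divide each coefficient of $R$ by the corresponding coefficient of $\prod c(x_i)$, which is nonzero. By the claim, the quotient is unchanged when three exponents are altered with their sum fixed. It is therefore constant. The homogeneous parts of $\prod c(x_i)$ and $\prod\cot x_i$ are proportional, so the proof is complete.
\end{proof}

\section{An application to Eisenstein series identities}\label{sect8}

By \eqref{eq:laurent}, Fay's identity amounts to a family of quadratic identities among the $G_k$ and their derivatives. These include the identities of Ramanujan, van der Pol and Rankin, and their extension in \cite{FU2}; see also \cite{BKM}. Polishchuk \cite{PO} and Matthes \cite{MT} determined the complex solutions of these quadratic equations. We determine the ideal that they generate, in all degrees from five on.

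Take an indeterminate $X_u$ for each monomial $u$ of $W$, and give it the bidegree of $u$. Put $\mathbf F=\sum_uX_uu$. Substitute $\mathbf F(x_1,y_1)\mathbf F(x_2,y_2)$ in \eqref{eq:fay} and clear denominators. The coefficients of the resulting equation are quadratic forms in the $X_u$. Let $\mathfrak J$ be the ideal that they generate. Let $\kappa$ be the ring homomorphism which sends $X_u$ to the coefficient of $u$ in \eqref{eq:laurent}.

\begin{thm}\label{thm:eis}
Let $P$ be a polynomial in the $X_u$ which is homogeneous of degree $n\ge5$ and has a fixed bidegree. Then $\kappa(P)=0$ if and only if $P\in\mathfrak J$. This fails for $n=3$ and for $n=4$.
\end{thm}

\begin{proof}
Pair $X_{u_1}\cdots X_{u_n}$ with a symmetric element $R$ of $W^{\otimes n}$ by taking the coefficient of $u_1\otimes\cdots\otimes u_n$ in $R$. In each bidegree $(a,b)$ this is a perfect pairing of finite dimensional spaces. The annihilator of the corresponding part of $\mathfrak J$ is $\cS_n(a,b)$. The pairing of $P$ with $\Phi_\tau^{a,b}$ is $\kappa(P)(\tau)$. So the assertion holds in degree $n$ exactly when the $\Phi_\tau^{a,b}$ span $\cS_n(a,b)$ for all $(a,b)$. Now apply Theorems \ref{thm:main} and \ref{thm:low}.
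\end{proof}

Since $\kappa(X_{1/x})=\kappa(X_{1/y})=1$, any polynomial identity of fixed weight among the $G_k^{(j)}$ can be given a fixed degree and bidegree by inserting powers of these two indeterminates. Theorem \ref{thm:eis} says that, once its degree is at least five, it is a combination of Fay's quadratic identities without any further increase of the degree.

\end{document}
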